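\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\Z{\mathbb{Z}}
\def\define#1{\textbf{#1}}
\def\WP{\mathrm{WP}}
\def\PWP{\mathrm{PowerWP}}
\def\AC{\mathsf{uAC}^0}
\def\TC{\mathsf{uTC}^0}
\def\LogCFL{\mathsf{LogCFL}}
\def\eps{\varepsilon}

\title{The Power Word Problem in Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The power word problem of a group asks whether a product $p_1^{x_1}\cdots p_n^{x_n}$ is trivial, where the $p_i$ are words and the exponents are written in binary. Lohrey and Wei\ss{} conjectured that in a hyperbolic group this problem reduces to the ordinary word problem by uniform circuits of constant depth. We show that (1) the conjecture holds for all torsion-free and all residually finite hyperbolic groups, (2) the problem can be solved in logarithmic space for all linear hyperbolic groups, (3) the problem is in $\LogCFL$ for all hyperbolic groups. The best published bound was polynomial time.

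Our proof of (1) only requires a finite index subgroup in which no element of infinite order is conjugate to its inverse. For groups without such a subgroup we obtain (3), but the conjecture itself remains open.
\end{abstract}

\section{Introduction}
Let $G$ be a group with a fixed finite generating set. Its \define{word problem} $\WP(G)$ is to decide whether a given word represents the identity. A \define{power word} is an expression
\[ p_1^{x_1}p_2^{x_2}\cdots p_n^{x_n}, \]
where the \define{periods} $p_i$ are words and the \define{exponents} $x_i$ are integers in binary notation. The \define{power word problem} $\PWP(G)$ is to decide whether a given power word represents the identity. Writing out the powers may increase the size of the input exponentially.

Lohrey and Wei\ss~\cite{LW} proved that this compression comes at essentially no cost in a free group: the power word problem is $\AC$-Turing-reducible to the word problem. This means that it is solved by uniform circuits of polynomial size and constant depth with oracle gates for the word problem. They conjectured that the same holds for every hyperbolic group. The conjecture is restated by Lohrey, Stober and Wei\ss~\cite[Sec.~7]{LSW}. Our main result proves it under a mild restriction on torsion.

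\begin{thm}\label{th:main}
Let $G$ be a hyperbolic group. Suppose that $G$ has a finite index subgroup $H$ such that no element of $H$ of infinite order is conjugate in $H$ to its inverse. Then $\PWP(G)$ is $\AC$-Turing-reducible to $\WP(G)$.
\end{thm}

As we shall see in Section~\ref{sec:hyp}, one can take $H=G$ whenever $G$ has no element of order two. The theorem thus covers all torsion-free hyperbolic groups. It also covers the residually finite ones. Indeed, a hyperbolic group has finitely many conjugacy classes of torsion elements, so residual finiteness provides a torsion-free subgroup of finite index.

Finitely generated linear groups are residually finite by Mal'cev's theorem, and their word problem can be solved in logarithmic space~\cite{LZ,Sim}. This gives the following consequence.

\begin{cor}\label{cor:linear}
The power word problem of a linear hyperbolic group can be solved in deterministic logarithmic space.
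\end{cor}

The corollary applies for instance to the fundamental groups of closed hyperbolic surfaces and, more generally, of closed hyperbolic manifolds.

Our second theorem makes no assumption on torsion. Recall that $\LogCFL\subseteq\mathsf{NC}^2$ is the class of problems that reduce in logarithmic space to a context-free language.

\begin{thm}\label{th:logcfl}
The power word problem of every hyperbolic group is in $\LogCFL$.
\end{thm}

To our knowledge, the only published upper bound for hyperbolic groups in general, and even for closed surface groups, was polynomial time~\cite{HLS}. Theorem~\ref{th:logcfl} matches the bound published for the ordinary word problem~\cite{L05}, so it is the bound that the conjecture predicts. We do not prove the conjectured reduction for the groups left out by Theorem~\ref{th:main}. The obstacle is explained in Section~\ref{sec:conclusion}.

After a review of earlier work, we outline the method in Section~\ref{sec:strategy}. Section~\ref{sec:framework} collects the tools on circuits and on axes of hyperbolic elements. Section~\ref{sec:certificate} shows that a trivial product of powers is certified by a small system of linear equations. Theorems~\ref{th:main} and~\ref{th:logcfl} are deduced in Sections~\ref{sec:main} and~\ref{sec:general}.

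\section{Historical notes}
Cai~\cite{Cai} showed that the word problem of a hyperbolic group is in $\mathsf{NC}^2$, and Lohrey~\cite{L05} improved this to $\LogCFL$. Holt, Lohrey and Schleimer~\cite{HLS} gave a polynomial time algorithm for words compressed by straight-line programs, of which power words are a special case. That more general problem is $\mathsf P$-complete already for the free group of rank two, so it is not expected to have a fast parallel solution.

Words with binary exponents were used by Gurevich and Schupp~\cite{GS} for the membership problem in the modular group. The systematic study of the power word problem began with Lohrey and Wei\ss~\cite{LW}, who treated free and virtually free groups among others. Their algorithm puts the periods in normal form and then shortens the exponents by removing large gaps between their partial sums. We use the same shortening rule. Their proof of its correctness is based on rewriting in the free group, and it was extended to graph products in~\cite{LSW}.

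In the related \define{knapsack problem}, one is given words $u_1,\dots,u_k,u$ and asks whether $u_1^{z_1}\cdots u_k^{z_k}=u$ for some nonnegative integers $z_i$. For hyperbolic groups, Myasnikov, Nikolaev and Ushakov~\cite{MNU} proved that a solvable instance has a solution of polynomial magnitude, by studying the sides of a polygon that run close to each other. Lohrey~\cite{L20} proved that the solution sets are semilinear and that the problem is in $\LogCFL$. Our Proposition~\ref{prop:certificate} belongs to this line of work. Its point is to describe \emph{every} solution by equations of a special shape, with constants that stay polynomial when the number of factors grows.

\section{Our strategy for handling large exponents}\label{sec:strategy}
A power word traces a path in the Cayley graph, in which each long power runs along the axis of a conjugate of its period. If the path is closed, then either two consecutive axes overlap for a long time, or some power is almost cancelled by the short pieces next to it. In the first case periodicity forces the two axes to have the same ends, and the two powers can be merged. In the second case the power can be absorbed into the short pieces. Repeating these moves eliminates all the powers, and each absorption records a linear equation between exponents.

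The choice of the absorption rule matters. If we absorbed every power whose length is comparable to that of the short pieces, these pieces could grow exponentially with the number of factors. We only absorb a power when their total length increases by a fixed additive amount. A tree approximation shows that this restricted rule suffices.

The moves are inherently sequential, and the algorithms never perform them. They only serve to show which features of the exponents are relevant. If no axis can be flipped, these features are the small differences between partial sums, which can be preserved with exponents of polynomial magnitude. In general the equations have unknown signs. We then test the exponents modulo small primes and leave the search for the signs to the knapsack problem.

\section{Framework}\label{sec:framework}
\subsection{Circuits}
We write $\AC(A)$ for the class of functions computed by $\mathsf{DLOGTIME}$-uniform circuits of polynomial size and constant depth, with Boolean gates of unbounded fan-in and oracle gates for $A$. Generating sets are symmetric and contain a letter for the identity, so that words can be padded.

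If $G$ has an element of infinite order, then $\AC(\WP(G))$ contains $\AC(\WP(\Z))=\TC$. Iterated addition, multiplication, division with remainder and sorting of binary integers are then available~\cite{HAB}. If $G$ contains a free group of rank two, then $\AC(\WP(G))$ contains uniform $\mathsf{NC}^1$, hence every regular language~\cite{Rob,BFLW}.

The class $\LogCFL$ consists of the languages with uniform semi-unbounded circuits of logarithmic depth~\cite{Ven}, and it is closed under complement~\cite{BCDRT}. By substituting such circuits for the oracle gates and their negations, we see that if $A\in\LogCFL$ then every language of $\AC(A)$ is in $\LogCFL$.

\subsection{Hyperbolic groups}\label{sec:hyp}
From now on $G$ is hyperbolic. We write $d$ for the distance in its Cayley graph and put $|g|=d(1,g)$. We fix an integer $\delta\geq1$ such that geodesic triangles are $\delta$-slim. Each side of a geodesic quadrilateral then lies within $2\delta$ of the union of the three others. \textbf{All implicit constants depend only on $G$ and its generating set.} We use four classical facts.

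\begin{itemize}
\item[(H1)] If a path of length $\Lambda\geq1$ joins the endpoints of a geodesic, then every point of the geodesic is within $\delta\log_2\Lambda+1$ of the path~\cite[Prop.~III.H.1.6]{BH}.
\item[(H2)] Any $k\geq 2$ points of the Cayley graph can be mapped to a metric tree so that each pairwise distance changes by $O(\log k)$~\cite[Ch.~2, Th.~12]{GH}.
\item[(H3)] There is an integer $M\geq 1$ such that, for each $p$ of infinite order, $p^M$ acts as a nontrivial translation on some bi-infinite geodesic. This is due to Delzant~\cite{Del}; see also the proof of~\cite[Th.~III.$\Gamma$.3.17]{BH}.
\item[(H4)] The orders of the finite subgroups of $G$ are bounded by some integer $f$~\cite[Th.~III.$\Gamma$.3.2]{BH}. For $p$ of infinite order,
\[E(p)=\{g\mid gp^kg^{-1}=p^l\text{ for some } k,l\neq0\}\]
is a virtually cyclic subgroup~\cite[Lem.~1.16, 1.17]{Ol}.
\end{itemize}

We call a geodesic as in (H3) an \define{axis} of $p$. Let $\tau(p)=\lim|p^k|/k$ be the stable length of $p$. It is invariant under conjugation, and $p^M$ translates an axis by the positive integer $M\tau(p)$. Hence
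\begin{equation}\label{eq:tau}
1/M\leq\tau(p)\leq|p|\qquad\text{and}\qquad |p^k|\geq|k|/M\quad(k\in\Z).
\end{equation}

An infinite virtually cyclic group maps with finite kernel onto $\Z$ or onto the infinite dihedral group. There is thus a homomorphism $\eps:E(p)\to\{\pm1\}$, the \define{sign}, whose kernel $E^+(p)$ admits a surjection $\pi:E^+(p)\to\Z$ with finite kernel satisfying $\pi(gug^{-1})=\eps(g)\pi(u)$. The elements of sign $-1$ have finite even order.

We say that $p$ is \define{reversible} if it has infinite order and $E(p)\neq E^+(p)$. This is the case when $p$ has infinite order and is conjugate to its inverse. A hyperbolic group without elements of order two has no reversible element, as announced in the introduction.

Put $\kappa=(f!)^2$. An element $g\in G$ has finite order if and only if $g^\kappa=1$.

\begin{lem}\label{lem:kappa}
If $u,v\in E^+(p)$ and $\pi(u)=\pi(v)$, then $u^\kappa=v^\kappa$. In particular, $gp^\kappa g^{-1}=p^{\eps(g)\kappa}$ for all $g\in E(p)$.
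\end{lem}
\begin{proof}
Conjugation by $u$ permutes the at most $f$ elements of $\ker\pi$, so $u^{f!}$ commutes with all of them. We have $v^{f!}=u^{f!}z$ with $z\in\ker\pi$, and we raise this equality to the power $f!$. The second assertion follows by taking $u=gpg^{-1}$ and $v=p^{\eps(g)}$.
\end{proof}

Two elements of infinite order are \define{commensurable} if they have conjugate nonzero powers. This is an equivalence relation.

\begin{lem}\label{lem:comm}
Let $p,q$ be commensurable with $|p|,|q|\leq N$. Then $p^a$ is conjugate to $q^{\kappa b}$ for some integers with $1\leq a\leq\kappa MN$ and $1\leq|b|\leq MN$.
\end{lem}
\begin{proof}
Some conjugate $p'$ of $p$ commutes with a nonzero power of $q$. Since $p'$ has infinite order, it lies in $E^+(q)$. Choose $\pi$ so that $\pi(q)>0$, and choose $z$ with $\pi(z)=1$. Lemma~\ref{lem:kappa} gives $\tau(u)=|\pi(u)|\,\tau(z)$ for all $u\in E^+(q)$. By~\eqref{eq:tau}, the nonzero integers $\pi(q)$ and $\pi(p')$ have absolute value at most $MN$. Lemma~\ref{lem:kappa} also gives $p'^{\,\kappa\pi(q)}=q^{\kappa\pi(p')}$.
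\end{proof}

\subsection{Axes}
The words in the next two lemmas need not be geodesic. This is important, since we have no way of computing geodesics in constant depth.

\begin{lem}\label{lem:axis}
Let $p$ be a word of length at most $L$ representing an element of infinite order, and let $A$ be an axis of $p$.
\begin{enumerate}
\item Every power of $p$ is within distance $D=M(8\delta+2)L+2\delta$ of $A$.
\item Every point of $A$ is within distance $O(\log 2L)$ of a vertex $p^ip'$, where $i\in\Z$ and $p'$ is a prefix of $p$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $z$ be a point of $A$ closest to $1$ and let $h=p^{M(8\delta+1)}$. The midpoint $\mu$ of the segment $[z,hz]$ of $A$ is at distance more than $4\delta$ from its ends. If $\mu$ were within $2\delta$ of a point $y\in[1,z]$, then $d(y,z)\leq 2\delta$ by the choice of $z$, whence $d(\mu,z)\leq4\delta$. The side $[h,hz]$ is excluded in the same way. So $\mu$ is within $2\delta$ of $[1,h]$ and $d(1,A)\leq|h|+2\delta$. The same bound holds for all powers of $p^M$, and the first assertion follows.

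Now let $y$ be any point of $A$ and let $R=CL$ for a constant $C$ to be chosen. The points $p^{Mj}z$ are regularly spaced along $A$, with a step between $1$ and $ML$. Take two of them, $p^{Mj}z$ and $p^{Mk}z$, on opposite sides of $y$ and at distance between $R$ and $R+ML$ from $y$. Join them by a geodesic to $p^{Mj}$, followed by the path labelled $p^{M(k-j)}$, followed by a geodesic to $p^{Mk}z$. This path has length at most $\Lambda=2D+2ML(R+ML)$. By (H1), one of its points is within $\delta\log_2\Lambda+1$ of $y$. For $C$ large enough, independently of $L$, this distance is less than $R-D$. The point then belongs to neither of the two geodesic pieces, so it lies on the middle piece.
\end{proof}

\begin{lem}\label{lem:conj}
Let $u,v$ be words of length at most $L$ representing conjugate elements of infinite order. Then $u=cvc^{-1}$ for some $c=u'z\,v'^{-1}$, where $u'$ is a prefix of $u$, $v'$ is a prefix of $v$, and $|z|=O(\log2L)$.
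\end{lem}
\begin{proof}
Write $u=c_0vc_0^{-1}$ and let $A$ be an axis of $u$. Then $c_0^{-1}A$ is an axis of $v$. By Lemma~\ref{lem:axis}, any given point of $A$ is within $O(\log 2L)$ of some $u^iu'$ and of some $c_0v^jv'$. Hence $c_0v^jv'=u^iu'z$ with $|z|=O(\log2L)$, and we take $c=u^{-i}c_0v^j$.
\end{proof}

There are only $L^{O(1)}$ such candidates $c$, and they can be tested in parallel.

The next lemma bounds the overlap of two axes. The pigeonhole argument in its proof is classical. See~\cite{MNU} for hyperbolic groups, and Despr\'e and Lazarus~\cite{DL} for a version concerning combinatorial geodesics on surfaces.

\begin{lem}\label{lem:overlap}
There is a positive integer $\Omega=O(L^2)$ with the following property. Let $p,q$ have infinite order and length at most $L$. Let $g\in G$ and $x,y\in\Z$ satisfy
\[|p^xg|+|gq^y|-|g|-|p^xgq^y|>\Omega.\]
Then $p^k=gq^lg^{-1}$ for some $k,l\neq0$.
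\end{lem}
\begin{proof}
Let $A$ be an axis of $p$ and let $A'$ be the image under $g$ of an axis of $q$. By Lemma~\ref{lem:axis}, there are vertices $a,b\in A$ and $a',b'\in A'$ within distance $D$ of $p^{-x}$, $1$, $g$ and $gq^y$ respectively. Then
\[\Theta:=d(a,a')+d(b,b')-d(b,a')-d(a,b')>\Omega-8D.\]
Consider the quadrilateral $a,b,a',b'$ and a point $v$ on its side $[a,b]\subset A$. If $v$ is within $2\delta$ of $[b,a']$, the triangle inequality gives
\[2d(b,v)\leq d(a,b)+d(b,a')-d(a,a')+4\delta.\]
If $v$ is within $2\delta$ of $[a,b']$, it gives
\[2d(a,v)\leq d(a,b)+d(a,b')-d(b,b')+4\delta.\]
Both inequalities fail on an interval of length at least $\Theta/2-4\delta$. For each vertex $v$ of this interval we can thus choose a vertex $v'\in A'$ with $d(v,v')\leq2\delta+1$.

Label $v$ with its orbit under $\langle p^M\rangle$, the orbit of $v'$ under $\langle gq^Mg^{-1}\rangle$, and the element $v^{-1}v'$. There are $O(L^2)$ labels. For a suitable $\Omega=O(L^2)$, two distinct vertices $v,w$ get the same label. The nontrivial element $wv^{-1}=w'v'^{-1}$ is then a power of both $p^M$ and $gq^Mg^{-1}$.
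\end{proof}

\section{Certifying a trivial product}\label{sec:certificate}
\subsection{Normalized expressions}
A \define{normalized expression} in the integer variables $X=(X_1,\dots,X_n)$ is a product
\[W(X)=g_0\,r_1^{X_1}g_1\cdots r_n^{X_n}g_n\]
in which each period $r_i$ is the $\kappa$th power of an element of infinite order, and any two commensurable periods are equal. It has \define{size at most $L$} if $n$, $\sum|g_i|$ and each $|r_i|$ are at most $L$. For each of its periods $r$, Lemma~\ref{lem:kappa} gives
\begin{equation}\label{eq:commute}
h\,r=r^{\eps(h)}h\qquad\text{for all }h\in E(r).
\end{equation}

\begin{lem}\label{lem:normalize}
Suppose that $G$ is infinite. Given a power word $w$ of size $N$, we can compute in $\AC(\WP(G))$ a normalized expression $W$, written with words of total length $N^{O(1)}$, and a vector $x$ of binary integers such that $w=W(x)$ in $G$. Each period of $W$ is the $\kappa$th power of a period of $w$.
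\end{lem}
\begin{proof}
We treat the factors $p^y$ of $w$ in parallel. If $p^\kappa=1$, we replace the factor by the word $p^{y\bmod\kappa}$.

Otherwise, we look for the first period $q$ of $w$ of infinite order that is commensurable with $p$. By Lemmas~\ref{lem:comm} and~\ref{lem:conj}, commensurability is witnessed by an equality $p^a=cq^{\kappa b}c^{-1}$, where $(a,b,c)$ ranges over an explicit list of polynomial size. One layer of oracle gates tests all these equalities. We select the first $q$, and the first witness for this $q$. Writing $y=ay'+\rho$ with $0\leq\rho<a$, we have
\[p^y=c\,(q^\kappa)^{by'}c^{-1}p^\rho.\]
Commensurable periods select the same $q$, and other periods select elements that are not commensurable. It remains to concatenate the explicit words lying between consecutive powers.
\end{proof}

\subsection{Merging and absorbing}\label{sec:moves}
Fix a normalized expression $W$ of size at most $L$. Let $\Omega$ be given by Lemma~\ref{lem:overlap}, and let $\eta=O(\log2L)$ be an integer bounding the error in (H2) for at most $2L+2$ points. We set
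\[K=\Omega+7\eta,\qquad B_0=M(2L+2LK+K),\qquad B=LB_0=O(L^4).\]
These numbers do not depend on the values of the exponents.

Given $x\in\Z^n$, a \define{run} for $x$ maintains a list of linear equations, initially empty, and an expression
\begin{equation}\label{eq:state}
h_0\,s_1^{\lambda_1(X)}h_1\cdots s_m^{\lambda_m(X)}h_m,
\end{equation}
initially equal to $W(X)$. Here the \define{connectors} $h_j$ are elements of $G$, the $s_j$ are periods of $W$, and the $\lambda_j$ are linear forms. The run applies the following moves, in any order, for as long as possible.

\begin{itemize}
\item \define{Merge.} If $s_j=s_{j+1}$ and $h_j\in E(s_j)$, replace $s_j^{\lambda_j}h_js_j^{\lambda_{j+1}}h_{j+1}$ by the power $s_j^{\lambda_j+\eps(h_j)\lambda_{j+1}}$ followed by the connector $h_jh_{j+1}$.
\item \define{Absorb.} Let $c=\lambda_j(x)$. If $|h_{j-1}s_j^ch_j|\leq|h_{j-1}|+|h_j|+K$, replace $h_{j-1}s_j^{\lambda_j}h_j$ by the connector $h_{j-1}s_j^ch_j$ and record the equation $\lambda_j(X)=c$.
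\end{itemize}

Each move decreases $m$, so the run stops. The vector $x$ satisfies all recorded equations. Every form is a signed sum of distinct variables. We call the set of their indices a \define{block}, and we write $\lambda_P$ for the form of the block $P$. The current blocks and the absorbed blocks partition $\{1,\dots,n\}$, and all indices in a block have the same period. The \define{span} of $P$ is the interval $[\min P,\max P]$. Finally, let
\[v_i(X)=g_0r_1^{X_1}\cdots r_{i-1}^{X_{i-1}}g_{i-1}\]
be the part of $W(X)$ that precedes its $i$th power.

\begin{lem}\label{lem:invariants}
The following hold at every stage of a run, for every $y\in\Z^n$ satisfying the equations recorded so far.
\begin{enumerate}
\item\label{it:value} The value of~\eqref{eq:state} at $y$ is $W(y)$. The part preceding the power of a current block $P$ has value $v_{\min P}(y)$.
\item\label{it:sign} Let $P$ be a current or absorbed block with period $r$, let $i=\min P$ and let $k\in P$. Then $v_i(y)^{-1}v_k(y)$ belongs to $E(r)$, and its sign is the coefficient of $X_k$ in $\lambda_P$.
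\item\label{it:span} The span of a current block is the union of this block and of some absorbed blocks.
\item\label{it:small} Every recorded equation $\lambda_P(X)=c$ has $|c|\leq B_0$.
\end{enumerate}
\end{lem}
\begin{proof}
We argue by induction on the number of moves. Point~\ref{it:value} is preserved by a merge because of~\eqref{eq:commute}, and by an absorption because $y$ satisfies the new equation.

Suppose that two blocks with first indices $i<i'$ are merged. By Point~\ref{it:value}, we have $v_i(y)^{-1}v_{i'}(y)=s_j^{\lambda_j(y)}h_j$, which is an element of $E(s_j)$ of sign $\eps(h_j)$. Since $\eps$ is a homomorphism, Point~\ref{it:sign} is preserved.

The spans of the current blocks are disjoint and appear in increasing order. Call \emph{gaps} the intervals before, between and after them. Each absorbed block lies within a single span or a single gap. Indeed, a merge unites two spans and a gap into a span, while an absorption unites a span and two gaps into a gap. This proves Point~\ref{it:span}.

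The total length of the connectors does not increase in a merge, and it increases by at most $K$ in an absorption. It is thus always at most $L+LK$. When a power is absorbed,~\eqref{eq:tau} gives
\[|c|/M\leq|s_j^c|\leq|h_{j-1}|+|h_{j-1}s_j^ch_j|+|h_j|\leq2(L+LK)+K.\qedhere\]
\end{proof}

\begin{lem}\label{lem:stuck}
If a run for $x$ stops with $m\geq1$, then $W(x)\neq1$.
\end{lem}
\begin{proof}
Put $b_0=1$, $a_j=b_{j-1}h_{j-1}$ and $b_j=a_js_j^{\lambda_j(x)}$, so that $a_{m+1}=W(x)$. As no power can be absorbed, we have for $1\leq j\leq m$
\begin{equation}\label{eq:noabsorb}
d(b_{j-1},a_{j+1})-d(b_{j-1},a_j)-d(b_j,a_{j+1})>K.
\end{equation}
Moreover, for $1\leq j<m$,
\begin{equation}\label{eq:nomerge}
d(a_j,a_{j+1})+d(b_j,b_{j+1})-d(b_j,a_{j+1})-d(a_j,b_{j+1})\leq\Omega.
\end{equation}
Otherwise Lemma~\ref{lem:overlap} would give $s_j^k=h_js_{j+1}^lh_j^{-1}$ with $k,l\neq 0$. The two periods would be commensurable, hence equal, and $h_j$ would belong to $E(s_j)$. A merge would then apply.

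Map the $2m+2$ points $a_j,b_j$ to a metric tree $T$ by (H2), keeping the same names for their images. Put $K'=\Omega+4\eta=K-3\eta$. In $T$, the inequalities~\eqref{eq:noabsorb} and~\eqref{eq:nomerge} both hold with right-hand side $K'$. Until the last sentence of the proof we work in $T$.

Let $C_j=[b_j,a_{j+1}]$. The segments $C_{j-1}$ and $C_j$ meet $[a_j,b_j]$ in an initial and a final segment respectively. Since $[b_{j-1},a_{j+1}]$ is contained in $C_{j-1}\cup[a_j,b_j]\cup C_j$, inequality~\eqref{eq:noabsorb} shows that
\[I_j=[a_j,b_j]\setminus(C_{j-1}\cup C_j)\]
is an open segment of length more than $K'$. Let $\mu_j$ be its midpoint. Say that a point is \emph{ahead of} $\mu_j$ if it lies in the component of $T\setminus\{\mu_j\}$ containing $b_j$, and \emph{behind} $\mu_j$ if it lies in the component containing $a_j$.

We claim that $\mu_{j+1}$ is ahead of $\mu_j$. Suppose it is not. Let $e$ be the end of $I_j$ on the side of $b_j$, and consider the closest point projection onto $J=[\mu_j,e]$. The segment $C_j$ meets $J$ exactly in $e$, so $b_j$ and $a_{j+1}$ project to $e$. The points $a_j$ and $\mu_{j+1}$ project to $\mu_j$. Since $\mu_{j+1}$ lies on $[a_{j+1},b_{j+1}]$, the point $b_{j+1}$ also projects to $\mu_j$. The left-hand side of~\eqref{eq:nomerge} is therefore at least twice the length of $J$, which is more than $K'$. This contradiction proves the claim.

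By the symmetric argument, $\mu_j$ is behind $\mu_{j+1}$. Furthermore, $b_0$ is behind $\mu_1$ and $a_{m+1}$ is ahead of $\mu_m$, each at distance more than $K'/2$. The broken path through $b_0,\mu_1,\dots,\mu_m,a_{m+1}$ thus never backtracks, so it is a geodesic of $T$. Its length exceeds $K'>\eta$. It follows that $b_0\neq a_{m+1}$ in the Cayley graph.
\end{proof}

\begin{prop}\label{prop:certificate}
If $W(x)=1$, then every run for $x$ absorbs all its blocks. Moreover, $W(y)=1$ for every $y\in\Z^n$ satisfying the equations recorded by this run.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:stuck}, the run stops with $m=0$. Lemma~\ref{lem:invariants}(\ref{it:value}) then gives $W(y)=h_0=W(x)$.
\end{proof}

\section{Reducing to the word problem}\label{sec:main}
\subsection{Shortening the exponents}
For a period $r$ of $W$ and an interval $I\subseteq\{1,\dots,n\}$, consider the \define{interval sum}
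\[\sigma_{r,I}(X)=\sum_{i\in I,\ r_i=r}X_i.\]
Two vectors $x,y\in\Z^n$ are \define{similar} if $\sigma_{r,I}(x)=\sigma_{r,I}(y)$ whenever at least one of these two numbers has absolute value at most $B$.

\begin{lem}\label{lem:similar}
Suppose that no period of $W$ is reversible. If $x$ and $y$ are similar, then $W(x)=1$ if and only if $W(y)=1$.
\end{lem}
\begin{proof}
By symmetry we may assume $W(x)=1$. Consider a run for $x$. All signs are positive, so that $\lambda_P=\sum_{i\in P}X_i$ for each block. Let $P$ be an absorbed block with period $r$ and span $I$. By Lemma~\ref{lem:invariants}(\ref{it:span}), applied just before $P$ is absorbed,
\[\sigma_{r,I}=\lambda_P+\sum_{P'}\lambda_{P'},\]
where $P'$ ranges over some blocks absorbed earlier. Lemma~\ref{lem:invariants}(\ref{it:small}) gives $|\sigma_{r,I}(x)|\leq nB_0\leq B$, whence $\sigma_{r,I}(y)=\sigma_{r,I}(x)$. By induction on the order of absorption, $\lambda_P(y)=\lambda_P(x)$ for all $P$. Proposition~\ref{prop:certificate} now gives $W(y)=1$.
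\end{proof}

The next construction is the shortening rule of Lohrey and Wei\ss~\cite{LW}.

\begin{lem}\label{lem:shorten}
Given $x$ and the partition of the indices according to their periods, we can compute in $\TC$ a vector $y$ similar to $x$ such that $|y_i|\leq n(B+1)$ for all $i$.
\end{lem}
\begin{proof}
We treat each period $r$ separately. Let $S_0=0$ and $S_i=\sigma_{r,[1,i]}(x)$. Let $z_1<\dots<z_k$ be the distinct values of these partial sums, and put
\[\varphi(z_t)=\sum_{u<t}\min\{z_{u+1}-z_u,\,B+1\}.\]
For every $i$ with $r_i=r$, we set $y_i=\varphi(S_i)-\varphi(S_{i-1})$. The interval sums of $x$ and $y$ over $[i,j]$ are $S_j-S_{i-1}$ and $\varphi(S_j)-\varphi(S_{i-1})$. If all differences $z_{u+1}-z_u$ between $S_{i-1}$ and $S_j$ are at most $B$, these two sums are equal. Otherwise both exceed $B$ in absolute value. Hence $x$ and $y$ are similar. The computation uses a constant number of rounds of iterated additions and comparisons.
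\end{proof}

\begin{prop}\label{prop:nonreversible}
Let $G$ be any infinite hyperbolic group. The triviality of power words without reversible periods can be decided in $\AC(\WP(G))$.
\end{prop}
\begin{proof}
Compute $W$ and $x$ by Lemma~\ref{lem:normalize}. Since $E(q^\kappa)=E(q)$, no period of $W$ is reversible. We take for $L$ a fixed polynomial in the size of the input, large enough to bound the size of $W$, and we compute $y$ by Lemma~\ref{lem:shorten}. The word obtained by writing out $W(y)$ has polynomial length, and one oracle gate tests whether it is trivial. The answer is correct by Lemma~\ref{lem:similar}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
It remains to pass to a subgroup of finite index. This step is essentially in~\cite{LW}. We give the details in order to check that the oracle for $\WP(G)$ suffices in all cases.

\begin{proof}[Proof of Theorem~\ref{th:main}]
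Suppose first that $G$ is finite. The oracle evaluates each period $p$. A power $p^x$ is the product of the elements $p^{\pm2^j}$ over the nonzero bits of $|x|$, and $2^j\bmod|G|$ is an eventually periodic function of $j$. We can therefore write the input as a word of polynomial length and submit it to the oracle.

Suppose now that $G$ is infinite. The hypothesis on $H$ passes to subgroups, so we may assume that $H$ is normal. If $G$ is virtually cyclic, we may also assume that $H=\langle z\rangle$ is cyclic. Fix a transversal of $H$ containing $1$.

The coset representative of a word can be computed in $\AC(\WP(G))$. Indeed, if $G$ is not virtually cyclic, then it contains a free group of rank two, and the words in a given coset form a regular language. If $G$ is virtually cyclic, then by~\eqref{eq:tau} a word of length $k\geq1$ equals $z^jt$, with $t$ in the transversal and $|j|=O(k)$. The oracle tests all these candidates.

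Let $e=[G:H]$. Dividing the exponents by $e$, we write the input as $u_1^{y_1}v_1\cdots u_n^{y_n}v_n$, where the $u_i=p_i^e$ belong to $H$ and the $v_i$ are explicit words. Let $t_i$ be the representative of $v_1\cdots v_i$, with $t_0=1$. If $t_n\neq1$, the input is not in $H$ and we reject it. Otherwise it equals
\[\prod_{i=1}^n\,(t_{i-1}u_it_{i-1}^{-1})^{y_i}\,(t_{i-1}v_it_i^{-1}).\]
Each word in parentheses represents an element of $H$. By computing the representatives of all its prefixes, we rewrite it over the Schreier generators of $H$.

We have obtained a power word in the infinite hyperbolic group $H$. This group has no reversible element, since by Lemma~\ref{lem:kappa} such an element would have a nonzero power conjugate to its inverse. We conclude with Proposition~\ref{prop:nonreversible} applied to $H$. An oracle gate for $\WP(H)$ is simulated by substituting a fixed word for each generator and calling $\WP(G)$.
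\end{proof}

\section{The case of arbitrary torsion}\label{sec:general}
\subsection{A congruence criterion}
We now allow reversible periods. The recorded equations may have negative coefficients, and there are exponentially many signed sums of exponents. However, the signs that matter are dictated by the path of $W(x)$. This leaves only polynomially many relevant sums, which a single small prime can tell apart from zero.

\begin{prop}\label{prop:congruence}
There is a bound $Q=O(L^8)$ with the following property. Let $W$ be a normalized expression of size at most $L$, and let $x\in\Z^n$ satisfy $|x_i|\leq2^L$ for all $i$. Then $W(x)=1$ if and only if, for every integer $2\leq\ell\leq Q$, there exists $y\equiv x\pmod\ell$ with $W(y)=1$.
\end{prop}
\begin{proof}
The condition is necessary, as we can take $y=x$. For the converse, write $v_i=v_i(x)$. For $i\leq k$, put
\[\theta_{i,k}=\sum_j\eps(v_i^{-1}v_j)\,x_j,\]
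where $j$ ranges over the indices in $[i,k]$ such that $r_j=r_i$ and $v_i^{-1}v_j\in E(r_i)$. Let $\mathcal N$ be the set of nonzero integers of the form $\theta_{i,k}+e$ with $|e|\leq B$. It has $O(L^6)$ elements. Each of them has absolute value at most $L2^L+B$, hence has $O(L)$ prime divisors. By Chebyshev's estimate, there is a prime $\ell=O(L^8)$ dividing no element of $\mathcal N$. This determines $Q$.

Let $y\equiv x\pmod\ell$ satisfy $W(y)=1$, and consider a run \emph{for $y$}. We show by induction that $x$ satisfies all the recorded equations. Suppose that this holds up to some stage, and that the next move absorbs a block $P$ with span $[i,k]$ and records $\lambda_P(X)=c$.

Lemma~\ref{lem:invariants} applies to the vector $x$ at this stage. By Point~\ref{it:span}, the interval $[i,k]$ is the union of $P$ and of absorbed blocks. By Point~\ref{it:sign}, the indices of $P$ contribute exactly $\lambda_P(x)$ to $\theta_{i,k}$. By the same point, an absorbed block $P'\subseteq[i,k]$ has either none or all of its indices counted in $\theta_{i,k}$. In the latter case it contributes $\pm\lambda_{P'}(x)$, which has absolute value at most $B_0$ by Point~\ref{it:small}. Since also $|c|\leq B_0$, we obtain
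\[\lambda_P(x)-c=\theta_{i,k}+e\qquad\text{with }|e|\leq nB_0\leq B.\]
The left-hand side equals $\lambda_P(x)-\lambda_P(y)$, so it is divisible by $\ell$. It cannot belong to $\mathcal N$, and it is therefore zero. This completes the induction.

Proposition~\ref{prop:certificate}, applied to the run for $y$, finally gives $W(x)=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:logcfl}}
We use the theorem of Lohrey~\cite{L20} that the knapsack problem of every hyperbolic group is in $\LogCFL$.

\begin{proof}[Proof of Theorem~\ref{th:logcfl}]
It suffices to solve $\PWP(G)$ by uniform constant depth circuits with knapsack gates. The word problem is a special case of knapsack. We may thus use gates for $\WP(G)$, and finite groups are covered by Theorem~\ref{th:main}.

For infinite $G$, compute $W$ and $x$ by Lemma~\ref{lem:normalize}. Take for $L$ a fixed polynomial in the size of the input that bounds both the size of $W$ and the bit lengths of the $x_i$. For each $2\leq\ell\leq Q$ in parallel, compute the vector $\rho=x\bmod\ell$ and the words
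\[u_i=v_i(\rho)\,r_i^\ell\,v_i(\rho)^{-1}.\]
These words and $W(\rho)$ have polynomial length. For all $z\in\Z^n$ we have
\[W(\rho+\ell z)=u_1^{z_1}\cdots u_n^{z_n}\,W(\rho).\]
Hence some $y\equiv x\pmod\ell$ satisfies $W(y)=1$ if and only if the knapsack instance with the list $u_1,u_1^{-1},\dots,u_n,u_n^{-1}$ and the target $W(\rho)^{-1}$ is solvable. By Proposition~\ref{prop:congruence}, the input is trivial if and only if all these instances are solvable.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
Lemma~\ref{lem:similar} fails for reversible periods. In the infinite dihedral group, let $r$ be a translation and $s$ a reflection, so that $r^{x_1}sr^{x_2}s=r^{x_1-x_2}$. All vectors with $x_1,x_2>B$ are similar, but only those with $x_1=x_2$ give the identity. To shorten such exponents one needs to know the direction in which each power runs along its axis. In the proof of Theorem~\ref{th:main}, a finite quotient supplies this information.

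We cannot take such a quotient for granted. A hyperbolic group that is not residually finite was recently announced~\cite{OAI}, and by Kapovich and Wise~\cite{KW} this implies that some hyperbolic group is not virtually torsion-free. Without the hypothesis of Theorem~\ref{th:main}, we have reduced the power word problem in constant depth to the knapsack problem only. What remains of the conjecture is the following question. \emph{Can the knapsack gates of Section~\ref{sec:general} be replaced by gates for the word problem when every finite index subgroup has a reversible element?}

\end{document}
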